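\documentclass[12pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{fact}[equation]{Fact}

\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\NN}{\mathbb N}
\newcommand{\GG}{\mathbb G}
\newcommand{\cp}{\mathbb{CP}^\infty}
\newcommand{\CC}{\mathcal C}
\newcommand{\TT}{\mathcal T}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\BB}{\mathcal B}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\Abar}{\bar A}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Add}{Add}
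\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Higher real $K$-theories of classifying spaces]
{The higher real $K$-theories of classifying spaces of compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a finiteness theorem for the higher real $K$-theories $E_n^{hG}$,
for all primes, all heights, and all finite subgroups $G$ of the Morava
stabilizer group. For any compact Lie group $H$, the $K(n)$-local module
$E_n^{hG}\wedge BH_+$ is a wedge of copies of finitely many finite modules.
The cohomology of $BH$ is then a finite sum of groups of power series in
norms of Chern classes. For the unitary groups and $p$-groups $G$, we
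describe the summands using the symmetric powers of a single finite module.
\end{abstract}


\maketitle

\section{Introduction}

Let $\Gamma$ be a formal group of height $n$ over a finite field $k$ of
characteristic $p$. Its Morava $E$-theory, $E=E_n$, is even periodic with
\[
\pi_0E\cong \mathbb W(k)[[u_1,\ldots,u_{n-1}]].
\]
The group $\GG=\Aut(k,\Gamma)$ acts on $E$ by $E_\infty$ ring maps,
\cite{GH}. The higher real $K$-theories are the homotopy fixed points
$R=E^{hG}$ for finite subgroups $G\subset\GG$. Among them are $2$-complete
$KO$, the $K(2)$-localizations of $TMF$ at $2$ and $3$, and the completed
real Johnson-Wilson theories $ER(n)$, \cite{Av,HaS}.

These theories are usually not complex orientable, and their values on
classifying spaces have been found one case at a time. For $ER(n)$ there
are computations for $BO(q)$, \cite{KW}, for $\cp$, \cite{Lo}, and for
spaces whose cohomology is given by base change, \cite{KLW2}. Kitchloo,
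Lorman, and Wilson computed the $ER(2)$-cohomology of $BU(q)$ and of
products of $\cp$ in \cite{KLW}, which is our starting point. At height
$p-1$, Chatham split $R\wedge X$ for suitably sparse spectra $X$,
\cite{Ch}. The closest predecessor of our theorem is due to Bhattacharya
and Chatham, \cite[Main Theorem 1.7]{BC}: for $G=C_p$, the module
$R\wedge\cp_+$ is the wedge of a finite module and copies of $E$.

At height one there is an answer for all compact Lie groups $H$ at once.
By Atiyah and Segal, \cite{AS}, $KO^*(BH)$ is the completion of a sum of
copies of $KO^*$, $KU^*$, and $KSp^*$, one for each irreducible real
representation. There may be infinitely many summands, but there are only
finitely many kinds. We show that this finiteness holds at every height.
For finite groups $H$ it amounts to Ravenel's theorem that $K(n)^*(BH)$ is
finite dimensional, \cite{Ra}.

Throughout, smash products, wedges, and other colimits of modules are
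$K(n)$-localized. An $R$-module is {\bf finite} if it is a retract of a
finite cell module. A {\bf finite $H$-spectrum} is one of the form
$S^{-V}\wedge Y_0$, where $V$ is a real representation and $Y_0$ is a finite
pointed $H$-CW complex. The homotopy orbits $Y_{hH}$ of such spectra include
$BH_+$, the Thom spectra of virtual representations, and the Borel
constructions on compact smooth $H$-manifolds.

\begin{thm}
\label{main}
Let $R=E^{hG}$ with $G\subset\GG$ finite. Let $H$ be a compact Lie group and
$Y$ a finite $H$-spectrum. Then $R\wedge Y_{hH}$ is a countable wedge of
copies of finitely many finite $R$-modules.
\end{thm}

The summands can be indexed by monomials in characteristic classes. Choose
an embedding $H\subset U(q)$, and let $P_i\in R^0(BU(q))$ be the
multiplicative norm of the Chern class $c_i\in E^0(BU(q))$. Its image in
$E$-theory is $\prod_{g\in G}g(c_i)$. For $G=\{\pm1\}$ these are the
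analogues of the modified Pontryagin classes of \cite{KLW}. For an
$R$-module $F$ and $I\subset\{1,\ldots,q\}$, write $F[[P_I]]$ for the
product of copies of $F$ indexed by the monomials $P^\alpha$ in the $P_i$
with $i\in I$.

\begin{thm}
\label{structure}
In the situation of theorem \ref{main} there are finite $R$-modules $F_I$,
maps $\iota_I:F_I\ra F(Y_{hH},R)$, and an equivalence of $R$-modules
\[
\bigvee_{I\subset\{1,\ldots,q\}}F_I[[P_I]]\;\simeq\;F(Y_{hH},R)
\]
that is $P^\alpha\iota_I$ on the factor indexed by $P^\alpha$. In particular,
\[
R^{-*}(Y_{hH})\;\cong\;\bigoplus_I\,(\pi_*F_I)[[P_i : i\in I]].
\]
\end{thm}

For the unitary groups we can say what the summands are. Every higher real
$K$-theory is a retract of one with $G$ a $p$-subgroup of $\Aut(\Gamma)$, and
we state the result for those. Take variables $x_{i,g}$, for $i\ge1$ and
$g\in G$, with $G$ translating the second index. Let $G_m$ be the stabilizer
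of a monomial $m$.

\begin{thm}
\label{bu}
Let $G$ be a finite $p$-subgroup of $\Aut(\Gamma)$. There are finite free
$E$-modules $C_j$, $j\ge0$, with semilinear $G$-action and with
$\pi_0C_j\cong\Sym^j\pi_0C_1$, such that for all $q$
\[
R\wedge BU(q)_+\;\simeq\;\bigvee_{j=0}^q\;\bigvee_{[m]}\,C_j^{hG_m}.
\]
The inner wedge runs over the $G$-orbits of monomials of degree $q-j$.
\end{thm}

\begin{remark}
All of these splittings are constructed $G$-equivariantly, before taking
fixed points. So the homotopy fixed point spectral sequence for $R^*(BH)$,
with its differentials and $R^*$-module extensions, is determined by those
of finitely many finite modules. As far as we know, theorem \ref{main} is
new even for $G=1$. There it shows that $E^*(BH)$ is a product of copies of
finitely many finitely generated $E^*$-modules, with no evenness hypothesis.

We do not identify the finite modules for general $H$, and we make no claim
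about the uncompleted $ER(n)$. The finiteness of $G$ cannot be dropped; see
remark \ref{sharp}.
\end{remark}

Section \ref{prelim} collects the results we quote, and section \ref{sketch}
outlines the proof and its sources. Sections \ref{topology} and \ref{lemmas}
give a criterion for a module to split. In sections \ref{translation} and
\ref{toral} we verify it for finite extensions of tori. Theorems \ref{main}
and \ref{structure} are deduced in section \ref{allbh}, and section
\ref{dobu} treats $BU(q)$.

\section{Preliminaries}
\label{prelim}

Choose the $u_i$ as usual, so that the ideals $(p,u_1,\ldots,u_j)$ are
$\GG$-invariant. Let $\mm$ be the maximal ideal of $\pi_0E$, and let
$K=E/\mm$ be Morava $K$-theory, with any associative $E$-algebra structure.
For a $K(n)$-local $E$-module $M$ put $K_*M=\pi_*(K\wedge_EM)$ and
$DM=\Hom_E(M,E)$. Then $K_*M$ is a $2$-periodic graded $k$-vector space, and
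$K_*DM$ is its dual. Colimits computed $K(n)$-locally have the same $K_*$ as
those computed in all $E$-modules.

\begin{fact}[{\cite[\S8]{HS}, \cite[\S10]{Ma}}]
The functor $K_*$ detects equivalences of $K(n)$-local $E$-modules. Such a
module $M$ is finite if and only if $\pi_*M$ is finitely generated over
$\pi_*E$, if and only if $K_0M$ and $K_1M$ are finite dimensional.
\end{fact}

Let $Q$ be a finite group with a homomorphism $Q\ra\GG$, which need not be
injective. Let $\CC_Q$ be the stable $\infty$-category of $K(n)$-local
$E$-modules with semilinear $Q$-action, that is, of modules over $E$ in
$\mathrm{Fun}(BQ,\mathrm{Sp}_{K(n)})$. We write $[M,X]$ for the group of
homotopy classes of maps in $\CC_Q$. An object is {\bf finite} if its
underlying $E$-module is. For $Q'\subset Q$, the restriction $\Res$ has an
adjoint $\Ind$ on both sides. The symbol $\Ind E$ always means induction
from the trivial group.

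\begin{fact}[Tate vanishing, \cite{GS,HoSa}]
\label{tate}
If a finite group $W$ acts on a $K(n)$-local spectrum $X$, the norm from the
$K(n)$-local homotopy orbits $X_{hW}$ to $X^{hW}$ is an equivalence.
\end{fact}

\begin{fact}[Galois descent]
\label{galois}
For finite $G\subset\GG$, the map $R\ra E$ is a faithful $G$-Galois
extension, \cite[Proposition 3.6]{HMS}. (It is stated there for the Honda
formal group, and the proof applies to any $\Gamma$.) By
\cite[3.21 and 3.22]{Ma2} and \cite[\S4]{Ma}, the functor $(-)^{hG}$ is
therefore a symmetric monoidal equivalence from $\CC_G$ to $K(n)$-local
$R$-modules, it takes finite objects to finite modules, and its homotopy
fixed point spectral sequences have a horizontal vanishing line at a finite
page.
\end{fact}

\begin{fact}[The transfer, \cite{BG,BM}]
\label{bg}
Let $T$ be a maximal torus of a compact Lie group $H$, with normalizer
$N_HT$. There is an $H$-equivariant stable map $S^0\ra(H/N_HT)_+$ whose
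composite with the projection to $S^0$ has degree one. For $H=U(j)$, the
composite of $BT_+\ra BH_+$ with the resulting transfer $BH_+\ra BN_HT_+$ is
the map induced by $T\subset N_HT$.
\end{fact}

\begin{lemma}
\label{orbits}
Let $W$ be a normal subgroup of $Q$ that maps trivially to $\GG$. Then
$(-)_{hW}\simeq(-)^{hW}:\CC_Q\ra\CC_{Q/W}$ preserves finite objects.
\end{lemma}

\begin{proof}
For finite $X$, fact \ref{tate} gives $D(X_{hW})\simeq(DX)_{hW}$, and so
$DD(X_{hW})\simeq X_{hW}$. A vector space isomorphic to its double dual is
finite dimensional.
\end{proof}

Let $A$ be a commutative algebra in $\CC_Q$. For $Q'\subset Q$ put
$A(Q')=\pi_0A^{hQ'}$. This ring acts naturally on each $A$-module by
endomorphisms in $\CC_{Q'}$. Put $\Abar=\pi_0A/\mm$, and write $\bar a$ for
the image in $\Abar$ of an element $a$. The action of $a$ on $K_*$ of a
module depends only on $\bar a$. The multiplicative and additive $E_\infty$
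structures give norms and transfers
\[
\Nm^{Q'}:\pi_0A\lra A(Q'),\qquad \tr:A(Q')\lra A(Q),
\]
which are natural in $A$. Their images in $\pi_0A$ are $\prod_{g\in Q'}ga$
and $\sum_{g\in Q/Q'}ga$. We use three properties.
\begin{enumerate}
\item[(N1)] If $c\in\Abar$ is $Q'$-invariant, then $c^{|Q'|}$ comes from
$A(Q')$: take the norm of any lift.
\item[(N2)] $\Nm^{Q'}(0)=0$.
\item[(N3)] On an $A$-module $M$, the map $\tr(a)$ factors through
$\Ind_{Q'}^Q\Res M$.
\end{enumerate}

Our main examples arise as follows. Let $N$ be a compact Lie group whose
identity component $N_0$ is a torus or a unitary group, and let $Q=N/N_0$.
For a spectrum $Y$ with $N$-action, put
\[
A=F(BN_{0+},E),\qquad M(Y)=E\wedge Y_{hN_0}.
\]
Here $Q$ acts both on $E$ and, residually, on $BN_0=EN/N_0$ and on
$Y_{hN_0}$. The cap product makes $M(Y)$ an $A$-module in $\CC_Q$, and
$\Abar$ is a power series ring over $k$. From now on $A$ denotes an algebra
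of this form. The trivial torus gives $A=E$.

\begin{defn}
An object of $\CC_Q$ is {\bf countable} if it is a sequential colimit of
compact objects. An $A$-module $M$ is {\bf tame} if it is countable and
$K_0M$ and $K_1M$ are Artinian $\Abar$-modules.
\end{defn}

The object $\Ind K$ is a compact generator of $\CC_Q$. So the countable
objects are the $\aleph_1$-compact ones, and they are closed under countable
colimits. Tame modules are closed under fibres and retracts. The maximal
ideal of $\Abar$ acts locally nilpotently on $K_*$ of a tame module.

\begin{lemma}
\label{tame}
Finite objects are countable. If the underlying spectrum of $Y$ is finite,
then $M(Y)$ is tame.
\end{lemma}

\begin{proof}
Any $M$ is the realization of the simplicial object
$(\Ind\Res)^{\bullet+1}M$, formed using the trivial subgroup. Hence $M$ is
countable if its underlying $E$-module is. The module $E$ is the colimit of
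the compact modules $D(E/(p^j,u_1^j,\ldots,u_{n-1}^j))$, so countable cell
modules and their retracts are countable.

The spectral sequence $H^*(BN_0;K^*Y)\Rightarrow K^*(Y_{hN_0})$ is one of
finitely generated modules over the Noetherian ring $H^*(BN_0;E^*)$ of
permanent cycles. So each $K^i(Y_{hN_0})$ is finitely generated over $\Abar$.
It is the dual of $K_iM(Y)$, which is therefore Artinian.
\end{proof}

For $a_1,\ldots,a_s\in A(Q)$ we write
\[
M\langle a_1,\ldots,a_s\rangle
=\Hom_A(A/a_1\wedge_A\cdots\wedge_AA/a_s,\,M)
\]
for the iterated fibre of the $a_i$ on $M$. It is a functor of the
$A$-module $M$, it maps naturally to $M$, and each $a_i^2$ acts on it as zero.

\section{A sketch of the approach}
\label{sketch}

\begin{defn}
An object of $\CC_Q$ is {\bf finitely split} if it is a countable wedge of
copies of finitely many finite objects.
\end{defn}

The transfer reduces theorem \ref{main} to showing that $M(Y)$ is finitely
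split when $N_0$ is a torus $T$. The group $Q$ is then the product of the
Weyl group with $G$. It acts on the formal group $\Spf\Abar$, and we study
$M(Y)$ at the points of this formal group.

We first show that the closed point can be ignored. Suppose that the
elements of $A(Q)$ whose action on $M$ factors through a finitely split
object have no other common zero. Then $M$ is finitely split. At a point not
fixed by $Q$, transfers supply such an element, by induction on $|Q|$. At a
point that sees a larger subtorus than the one acting trivially on $Y$,
Euler classes do, by a second induction.

The difficulty is that the fixed subgroup of $Q$ can have positive dimension.
It need not come from a subtorus, because an automorphism of $\Gamma$ can
cancel an element of the Weyl group, and it is defined only modulo $\mm$.
Nevertheless, we can translate $M(Y)$ along it. Since $\Gamma$ has finite
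height, every distribution on the reduced fixed subgroup is a $p$-th power.
So, for a $p$-group $Q$, every such distribution is the reduction of a norm,
and it acts on $M(Y)$ by an equivariant map. These maps split $M(Y)$ into
copies of one transverse slice, and the two inductions apply to the slice.

The algebraic model for theorems \ref{main} and \ref{structure} is the
theorem of Karagueuzian and Symonds on finite groups acting on polynomial
rings, \cite{KS}, although we do not use it. Our way of counting summands
and of arranging them in power series is adapted from Symonds,
\cite{Sy1,Sy2}. The translation argument is a relative of the depth argument
of Duflot and Broto-Henn, \cite{Du,BrH}; compare \cite[\S5]{Sy2}. The use of
transfers is familiar from modular invariant theory, \cite[\S3]{Sy2}, and the
use of Euler classes is the classical localization theorem, as in \cite{Qu}.

\section{The topology on $[M,X]$}
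\label{topology}

Let $X$ be finite. The groups $[\Sigma^i\Ind K,X]$ are finite, so $[C,X]$ is
finite for every compact $C$. If $M$ is the sequential colimit of compact
objects $C_j$, then
\[
[M,X]=\lim_j\,[C_j,X]
\]
is a second countable profinite group. The topology does not depend on the
presentation, and maps in either variable induce continuous homomorphisms.
For a countable wedge $M$ it is the product topology.

\begin{lemma}[{\bf Null families}]
\label{null}
Let $M$ be countable and $X_1,\ldots,X_r$ finite. Let
$f_\alpha\in[M,X_{i(\alpha)}]$ be a countable family that tends to zero. Then
there is a map $f:M\ra\bigvee_\alpha X_{i(\alpha)}$ with
$\pr_\alpha f=f_\alpha$ for all $\alpha$.
\end{lemma}

\begin{proof}
Almost all $f_\alpha$ vanish on each $C_j$, so the family defines an element
of $\lim_j[C_j,\bigvee X_{i(\alpha)}]$. It lifts by the Milnor sequence.
\end{proof}

Let $G$ be the image of $Q$ in $\GG$, and put
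$t_i=\Nm^G(u_i)\in\pi_0E^{hG}$. These act on every object of $\CC_Q$,
commuting with all maps. Modulo $(p,u_1,\ldots,u_{i-1})$ the element $t_i$ is
a unit times $u_i^{|G|}$, so $\pi_0E/(p,t_1,\ldots,t_{n-1})$ is finite. Put
\[
\Omega=\Z_p[[t_1,\ldots,t_{n-1}]].
\]
If an endomorphism $z$ of a countable $M$ is locally nilpotent on $K_*M$,
its telescope is zero. Each map $C_j\ra M$ is then killed by a power of $z$,
so the powers of $z$ tend uniformly to zero on $[M,X]$. In particular
$[M,X]$ is a profinite $\Omega$-module.

\begin{lemma}[{\bf Finite generation}]
\label{fg}
Let $M$ be a tame $A$-module. Let $a_1,\ldots,a_s\in A(Q)$ be such that the
$\bar a_i$ are non-units and $\Abar/(\bar a_1,\ldots,\bar a_s)$ is finite.
For each finite $X$, the group $[M,X]$ is a finitely generated module over
the power series ring $\Omega[[a_1,\ldots,a_s]]$.
\end{lemma}

\begin{proof}
Let $z_1,\ldots,z_l$ be the list $p,t_1,\ldots,t_{n-1},a_1,\ldots,a_s$, and
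put $M_j=M\langle z_1,\ldots,z_j\rangle$. These modules are tame, so each
$[M_j,X]$ is a profinite module over $\Omega[[a_1,\ldots,a_s]]$. The fibre
sequence defining $M_j$ gives an injection
\[
[M_{j-1},X]/z_j\lra[M_j,X].
\]
If the target is finitely generated, so is the source, because the ring is
Noetherian. Then $[M_{j-1},X]$ is finitely generated by Nakayama's lemma for
profinite modules. It is therefore enough to see that $[M_l,X]$ is finite.

The Artinian modules $K_iM_l$ are killed by powers of the $\bar a_j$, so
$M_l$ is finite. Let $W$ be the kernel of $Q\ra G$. By lemma \ref{orbits},
$F=\Hom_E(M_l,X)^{hW}$ is finite. Its homotopy groups are killed by $p^2$ and
the $t_i^2$, so they are finite groups. The vanishing line of fact
\ref{galois} now shows that $[M_l,X]=\pi_0F^{hG}$ is finite.
\end{proof}

\section{Lemmas for our splittings}
\label{lemmas}

Taking $A=E$ in lemma \ref{fg}, we see that the endomorphism ring of a finite
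object is a finite algebra over the complete local ring $\Omega$. Idempotents
split in the homotopy category of $\CC_Q$. So every finite object is a finite
wedge of indecomposables, and these have local endomorphism rings.

\begin{defn}
A {\bf test object} is a wedge $X=X_1\vee\cdots\vee X_r$ of pairwise
inequivalent indecomposable finite objects that includes every
indecomposable summand of $\Ind E$ and of $\Sigma\Ind E$. We write $\Add X$
for the class of countable wedges of copies of the $X_i$.
\end{defn}

Any finite collection of finitely split objects lies in $\Add X$ for some
test object. Fix a test object $X$. Let $\Lambda=[X,X]$, with radical $J$ and
with idempotents $e_i$ corresponding to the $X_i$. Then
$\Lambda/J=\prod k_i$, where the residue ring $k_i$ of $[X_i,X_i]$ is a
finite division ring, and so a field. The ideal $J$ is finitely generated
over $\Omega$. It contains $(p,t_1,\ldots,t_{n-1})\Lambda$ and is nilpotent
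modulo that ideal.

For countable $M$, put $h(M)=[M,X]$. This is a profinite left
$\Lambda$-module, and Nakayama's lemma for $J$ applies to it. It contains
$\pi_0DM$ and $\pi_{-1}DM$ as summands of a finite power. For
$B=\bigvee_\alpha X_{i(\alpha)}$ we have
\begin{equation}
\label{hb}
h(B)=\prod_\alpha\Lambda e_{i(\alpha)},\qquad
Jh(B)=\prod_\alpha Je_{i(\alpha)}.
\end{equation}
The second equality holds because $J$ is finitely generated.

\begin{lemma}[{\bf Splitting off}]
\label{splitoff}
Any countable $M$ has a decomposition $M\simeq B\vee M'$, with $B\in\Add X$,
such that every composite $X\ra M'\ra X$ lies in $J$.
\end{lemma}

\begin{proof}
Each $g:X_i\ra M$ defines a continuous functional $[M,X_i]\ra k_i$, sending
$f$ to the class of $fg$. These functionals form a countable $k_i$-vector
space. Choose maps $g_\alpha:X_{i(\alpha)}\ra M$ that give bases of these
spaces for all $i$. Let $g:B\ra M$ be their wedge.

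By linear independence, the map
\[
h(M)\xrightarrow{\;g^*\;}h(B)\lra h(B)/J=\prod_\alpha k_{i(\alpha)}
\]
has dense image. It is onto by compactness, so $g^*$ is onto by Nakayama's
lemma. A surjection of profinite groups has a continuous set-theoretic
section preserving zero. The projections $\pr_\alpha\in h(B)$ tend to zero,
so they lift to a null family $f_\alpha\in[M,X_{i(\alpha)}]$. Lemma
\ref{null} gives $f:M\ra B$ with $\pr_\alpha fg=\pr_\alpha$. Then $fg$ is the
identity on $K_*B=\bigoplus K_*X_{i(\alpha)}$, so it is an equivalence, and
$M\simeq B\vee M'$.

Maps between different $X_i$ lie in $J$. Suppose that a composite
$X_i\xrightarrow{g'}M'\xrightarrow{f'}X_i$ were a unit. Extend $f'$ by zero
on $B$. The functionals of the $g_\alpha$ with $i(\alpha)=i$ all vanish on
$f'$, while that of $g'$ does not. This contradicts the choice of a basis.
\end{proof}

\begin{prop}[{\bf Ignoring the closed point}]
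\label{glue}
Let $X$ be a test object.
\begin{enumerate}
\item A retract of an object of $\Add X$ is in $\Add X$.
\item Let $M$ be a tame $A$-module, and let $a_1,\ldots,a_s\in A(Q)$ be such
that $\Abar/(\bar a_1,\ldots,\bar a_s)$ is finite. Suppose that each
$a_i:M\ra M$ factors in $\CC_Q$ through an object of $\Add X$. Then
$M\simeq B\vee M'$ with $B\in\Add X$ and $M'$ finite.
\end{enumerate}
\end{prop}

\begin{proof}
In both cases the object $M$ in question is countable. Write
$M\simeq B\vee M'$ as in lemma \ref{splitoff}, so that
$h(M)=h(B)\oplus h(M')$ as $\Lambda$-modules.

Let $a$ be a composite $M\xrightarrow{u}B'\xrightarrow{v}M$ with
$B'\in\Add X$, and let $f\in h(M')$. Every component of $fv$ factors through
$M'$, so it lies in $J$. By \eqref{hb}, $fv\in Jh(B')$, and therefore
$fa=fvu\in Jh(M)$. We have shown:
\begin{equation}
\label{kills}
\text{$a$ annihilates the subgroup $h(M')/J$ of $h(M)/J$.}
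\end{equation}

For (1), take $a$ to be the identity. Then $h(M')=0$, so $DM'=0$ and $M'=0$.

For (2), if some $\bar a_i$ is a unit, then $a_i$ is an equivalence and (1)
applies. Otherwise lemma \ref{fg} shows that $h(M)/J$ is finitely generated
over $\F_p[[a_1,\ldots,a_s]]$. Its submodule annihilated by all the $a_i$ is
then finite. By \eqref{kills}, $h(M')/J$ is finite, so $h(M')$ is finitely
generated over $\Lambda$, and hence over $\Omega$. Thus $\pi_*DM'$ is finitely
generated over $\pi_*E$. It follows that the duals of $K_0M'$ and $K_1M'$ are
finite dimensional, so $M'$ is finite.
\end{proof}

\section{Translation}
\label{translation}

In this section $N_0=T$ is a torus, $Q$ is a $p$-group acting trivially on
$k$, and $Z\subset T$ is a subtorus that is normal in $N$.

The formal group $\TT=\Spf\Abar$ over $k$ is isomorphic to
$\Gamma^{\dim T}$. The group $Q$ acts on it by group automorphisms, combining
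conjugation on $T$ with the action on $\Gamma$. The subtorus gives a
$Q$-stable subgroup $\ZZ=\Spf(E^0(BZ)/\mm)$. Summing the conjugates of a
retraction $T\ra Z$, we get a $Q$-equivariant homomorphism $\rho:T\ra Z$ that
is multiplication by $|Q|$ on $Z$. Define
\[
\phi=\sum_{g\in Q}g\rho:\TT\lra\ZZ.
\]
Then $g\phi=\phi=\phi g$ for all $g\in Q$, and
\begin{equation}
\label{phi}
\phi(x)=|Q|^2x\quad\text{for every $Q$-fixed point $x$ of $\ZZ$.}
\end{equation}
Let $\BB\subset\ZZ$ be the image of $\phi$. It is a formal subgroup fixed
pointwise by $Q$. Its ring of functions embeds in $\Abar$ by $\phi^*$, so it
is reduced. Since $k$ is perfect, $\BB$ is smooth,
\cite[Chapter II]{De}, that is,
\[
\OO(\BB)\cong k[[y_1,\ldots,y_b]].
\]
The functions $\phi^*y_i$ are $Q$-invariant. By (N1) we may choose
\begin{equation}
\label{di}
d_1,\ldots,d_b\in A(Q)\qquad\text{with}\qquad\bar d_i=(\phi^*y_i)^{|Q|}.
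\end{equation}
We abbreviate $M\langle d_1,\ldots,d_b\rangle$ to $M\langle d\rangle$.

The space $BZ$ is a topological abelian group on which $Q$ acts by
automorphisms. So $E\wedge BZ_+$ is a commutative algebra in $\CC_Q$. Its
$\pi_0$, taken modulo $\mm$, is the continuous dual of $\OO(\ZZ)$. This
contains the continuous dual $\OO(\BB)^\vee$ as a sub-Hopf algebra.

\begin{lemma}[{\bf Distributions lift}]
\label{lift}
Every $\delta\in\OO(\BB)^\vee$ is the reduction of a map
$E\ra E\wedge BZ_+$ in $\CC_Q$.
\end{lemma}

\begin{proof}
Multiplication by $p$ is finite on $\TT$, and so on $\BB$. A finite
endomorphism of the domain $\OO(\BB)$ is injective, by dimension. Dually,
$[p]$ is onto on $\OO(\BB)^\vee$. On a bicommutative Hopf algebra over a
perfect field, $[p]$ is the composite of Verschiebung and Frobenius, so its
values are $p$-th powers. Hence $\delta=\epsilon^{|Q|}$ for some
$\epsilon\in\OO(\BB)^\vee$. This $\epsilon$ is $Q$-invariant, and (N1)
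applies.
\end{proof}

\begin{prop}
\label{translate}
If $Y$ is a finite $N/Z$-spectrum, then $M(Y)$ is equivalent in $\CC_Q$ to a
nonempty countable wedge of copies of $M(Y)\langle d\rangle$.
\end{prop}

\begin{proof}
Put $M=M(Y)$. The homomorphism $Z\rtimes N\ra N$, $(z,\nu)\mapsto z\nu$,
restricts to the multiplication $Z\times T\ra T$ and induces the identity of
$Q$. After mapping to $N/Z$ it agrees with the projection
$(z,\nu)\mapsto\nu$. So the residual $Q$-action on $Y_{h(Z\times T)}$ is the
diagonal action on $BZ_+\wedge Y_{hT}$, and we obtain a unital action
\[
\mu:(E\wedge BZ_+)\wedge_EM\lra M
\]
in $\CC_Q$. It is linear over the coproduct
$\Delta:E^0(BT)\ra E^0(BZ\times BT)$. By lemma \ref{lift}, for each
$\delta\in\OO(\BB)^\vee$ the operator $v\mapsto\delta v=\mu_*(\delta\times v)$
on $K_*M$ is induced by an endomorphism of $M$ in $\CC_Q$.

By \eqref{phi}, $\phi$ is finite on $\BB$, so the $\bar d_i$ restrict to a
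system of parameters of $\OO(\BB)$. Thus $\OO(\BB)$ is finite free over
$k[[\bar d_1,\ldots,\bar d_b]]$. Choose a basis consisting of $1$ and elements
of the maximal ideal. For $\alpha\in\NN^b$ let
$\delta_\alpha\in\OO(\BB)^\vee$ take the coefficient of
$\bar d^{\,\alpha}\cdot1$. Then $\delta_0$ is the unit of $\OO(\BB)^\vee$, and
\[
\bar d_i\cap\delta_\alpha=\delta_{\alpha-1_i},
\]
where $1_i$ is the $i$-th unit vector and the right side is zero if
$\alpha_i=0$.

Because $\phi$ is a homomorphism and $|Q|$ is a power of $p$, we have
\[
\Delta\bar d_i\equiv\bar d_i\otimes1
\mod(1\otimes\bar d_1,\ldots,1\otimes\bar d_b).
\]
Let $V\subset K_*M$ be the common kernel of the $\bar d_i$. For $v\in V$ we get
\[
\bar d_i\cap(\delta_\alpha v)
=\mu_*\big(\Delta\bar d_i\cap(\delta_\alpha\times v)\big)
=\delta_{\alpha-1_i}v .
\]
So the map
\[
\theta:\bigoplus_\alpha k\delta_\alpha\otimes V\lra K_*M,\qquad
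\delta_\alpha\otimes v\mapsto\delta_\alpha v,
\]
is linear over $k[[\bar d_1,\ldots,\bar d_b]]$. The $\bar d_i$ are locally
nilpotent on both sides, and $\theta$ is an isomorphism on socles, so it is
injective. Its source is a sum of copies of the injective hull of $k$, so it
splits. A complement has zero socle, and is zero. Thus $\theta$ is an
isomorphism.

In particular each $\bar d_i$ is onto on the common kernel of
$\bar d_1,\ldots,\bar d_{i-1}$. The long exact sequences show that
$M\langle d\rangle\ra M$ maps $K_*M\langle d\rangle$ isomorphically onto $V$.
Compose this map with the endomorphisms realizing the $\delta_\alpha$. We get
a map $\bigvee_\alpha M\langle d\rangle\ra M$ in $\CC_Q$ that induces
$\theta$, and so is an equivalence.
\end{proof}

\section{Splitting $M(Y)$ for extensions of tori}
\label{toral}

We keep $N_0=T$ a torus. A prime $\pp$ of $\Abar$ gives a point
$x_\pp:\Abar\ra\Abar/\pp$. Its {\bf inertia group} consists of the $g\in Q$
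with $x_\pp g=x_\pp$.

\begin{lemma}[{\bf Transfers}]
\label{transfer}
Let $Q$ be a $p$-group and let $\pp$ have inertia group $Q'$. There is an
$a\in A(Q')$ such that the image of $\tr(a)$ in $\Abar$ is not in $\pp$.
\end{lemma}

\begin{proof}
Two homomorphisms from $\Abar$ to a field that agree on $\Abar^{Q'}$ differ
by an element of $Q'$. So $x_\pp g$ agrees with $x_\pp$ on $\Abar^{Q'}$ only
if $g\in Q'$. Among the restrictions of the $x_\pp g$ to $\Abar^{Q'}$, for
$g\in Q/Q'$, that of $x_\pp$ therefore occurs exactly once. By the linear
independence of characters, there is a $c\in\Abar^{Q'}$ with
$\sum_{Q/Q'}gc\notin\pp$. Choose $a$ with $\bar a=c^{|Q'|}$, by (N1). The
image of $\tr(a)$ is $(\sum_{Q/Q'}gc)^{|Q'|}$.
\end{proof}

For a character $\chi$ of $T$, let $e(\chi)\in\pi_0A$ be its Euler class.
Suppose that $\pp$ is $Q$-stable. The characters with $\bar e(\chi)\in\pp$
form a subgroup. It is $Q$-stable, because an automorphism of $E$ multiplies
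an Euler class by a unit. It is saturated, because for $l>0$ the class
$\bar e(\chi^l)$ is a unit times a power of $\bar e(\chi)$. So it is the
group of characters trivial on a subtorus $Z_\pp\subset T$, and $Z_\pp$ is
normal in $N$.

For a finite $N$-spectrum $Y=S^{-V}\wedge Y_0$ and a normal subtorus $Z$, put
$Y^Z=S^{-V^Z}\wedge Y_0^Z$. This is a finite $N/Z$-spectrum.

\begin{lemma}[{\bf Localization}]
\label{localize}
Let $\pp$ be $Q$-stable and let $Y$ be a finite $N$-spectrum. There is an
$a\in A(Q)$ with $\bar a\notin\pp$ such that $a:M(Y)\ra M(Y)$ factors, as a
map of $A$-modules, through $M(Y^{Z_\pp})$.
\end{lemma}

\begin{proof}
Put $Y'=S^{-V}\wedge Y_0^{Z_\pp}$. The evident inclusions give maps
\[
M(Y)\xleftarrow{\;f\;}M(Y')\xrightarrow{\;g\;}M(Y^{Z_\pp}).
\]
Both cofibres are built by finitely many extensions from modules
$M((N/L)_+\wedge Y'')$, where $L$ is a closed subgroup not containing $Z_\pp$.

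On such a module, $A$ acts through the commutative algebra
$A_L=F((N/L)_{hT+},E)$ in $\CC_Q$. Choose a character $\chi$ that is trivial
on $L\cap T$ but not on $Z_\pp$, and put $e=\prod_{\gamma\in Q}e(\gamma\chi)$.
The space $(N/L)_{hT}$ is a disjoint union of classifying spaces of
conjugates of $L\cap T$, so $e$ maps to zero in $\pi_0A_L$. By (N2) and
naturality, $\Nm^Q(e)$ maps to zero in $A_L(Q)$, and hence annihilates the
module. Its image in $\Abar$ is not in $\pp$, because $\pp$ is a $Q$-stable
prime.

The product $c$ of these norms, with one factor for each of the modules used,
annihilates both cofibres. So $c=fs$ on $M(Y)$ and $c=tg$ on $M(Y')$, for
some $A$-module maps $s$ and $t$. On $M(Y)$ we get $c^2=fcs=ftgs$. Take
$a=c^2$.
\end{proof}

\begin{thm}
\label{toralthm}
Let $N$ be a compact Lie group whose identity component is a torus $T$, and
let $Q=N/T\ra\GG$ be any homomorphism. For every finite $N$-spectrum $Y$, the
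object $M(Y)$ of $\CC_Q$ is finitely split.
\end{thm}

\begin{proof}
We use induction on $|Q|$. For a proper subgroup $Q'$, apply the inductive
hypothesis to its preimage in $N$. We find that $\Ind_{Q'}^Q\Res M(Y)$ is
finitely split. By (N3):
\begin{itemize}
\item[$(*)$] If an $A$-module is a retract of $M(Y)$ in $\CC_Q$, then any
transfer from a proper subgroup acts on it by a map that factors through a
finitely split object.
\end{itemize}
If $Q$ is not a $p$-group, the transfer of $1$ from a Sylow $p$-subgroup has
unit image in $\Abar$. If $Q$ is a $p$-group that acts nontrivially on $k$,
lemma \ref{transfer} for the maximal ideal gives a transfer from a proper
subgroup with unit image. In both cases $M(Y)$ is a retract of a finitely
split object, and proposition \ref{glue}(1) finishes the proof. So we may
assume that $Q$ is as in section \ref{translation}.

We now prove the theorem for finite $N/Z$-spectra $Y$, where $Z$ is a normal
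subtorus, by downward induction on $\dim Z$. The case $Z=1$ is what we want.
Take $\phi$ and $d_1,\ldots,d_b$ for this $Z$. By proposition
\ref{translate}, it is enough to split the tame module
$M_0=M(Y)\langle d\rangle$, and $M_0$ is a retract of $M(Y)$ in $\CC_Q$.

Let $\mathfrak a\subset\Abar$ be the ideal generated by the images of those
$a\in A(Q)$ for which $a:M_0\ra M_0$ factors through a finitely split object.
Finitely many of them generate it. By proposition \ref{glue}(2), it is enough
to show that $\Abar/\mathfrak a$ is finite. Suppose not, and let
$\pp\supset\mathfrak a$ be a prime that is not maximal.

The point $x=x_\pp$ of $\TT$ is nonzero. By lemma \ref{transfer} and $(*)$,
its inertia group is all of $Q$. So $x$ is $Q$-fixed and $\pp$ is $Q$-stable.
Each $d_i^2$ is zero on $M_0$, so $\bar d_i\in\pp$. By \eqref{di}, this means
that $\phi(x)=0$.

Suppose first that $Z_\pp\subset Z$. Then $\bar e(\chi)\in\pp$ for every
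character trivial on $Z$, so $x$ is a point of $\ZZ$. By \eqref{phi},
$|Q|^2x=0$. But the $p$-series of $\Gamma$ is a unit times a power of the
coordinate, and $\Abar/\pp$ is a domain. So $x=0$, a contradiction.

Hence the normal subtorus $ZZ_\pp$ is strictly larger than $Z$. It acts
trivially on $Y^{Z_\pp}$, so $M(Y^{Z_\pp})$ is finitely split by the downward
induction. Proposition \ref{translate} applies to $Y^{Z_\pp}$ with the same
$Z$ and the same $d_i$. It shows that $M(Y^{Z_\pp})\langle d\rangle$ is a
retract of this finitely split object. Now apply the functor
$(-)\langle d\rangle$ to the factorization in lemma \ref{localize}. We obtain
an element of $\mathfrak a$ that is not in $\pp$, again a contradiction.
\end{proof}

\section{All the $BH$ theorems}
\label{allbh}

\begin{proof}[Proof of theorem \ref{main}]
Let $T\subset H$ be a maximal torus and $W=N_HT/T$. By equivariant
triangulation, \cite{Il}, the restriction of $Y$ is equivalent to a finite
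$N_HT$-spectrum. Put $N=N_HT\times G$, with $G$ acting trivially on $Y$, and
let $Q=W\times G$ map to $\GG$ by projection. By theorem \ref{toralthm},
$E\wedge Y_{hT}$ is finitely split in $\CC_Q$.

The functor $(-)_{hW}$ preserves wedges and, by lemma \ref{orbits}, finite
objects. So $E\wedge Y_{hN_HT}$ is finitely split in $\CC_G$. By fact
\ref{bg}, $E\wedge Y_{hH}$ is a retract of it, and is finitely split by
proposition \ref{glue}(1). Under the equivalence of fact \ref{galois} this
object corresponds to $R\wedge Y_{hH}$.
\end{proof}

For theorem \ref{structure} we need the power series form of a standard
decomposition; compare \cite[\S3]{Sy1}.

\begin{lemma}
\label{cones}
Let $V$ be a finitely generated module over $k'[[P_1,\ldots,P_q]]$, where
$k'$ is a finite field. There are finitely many elements $v\in V$, and subsets
$I(v)\subset\{1,\ldots,q\}$, such that every element of $V$ is uniquely a
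possibly infinite $k'$-linear combination of the $P^\alpha v$ with
$\alpha\in\NN^{I(v)}$.
\end{lemma}

\begin{proof}
The conclusion is preserved by extensions, so let $V$ be the quotient of the
ring by an ideal. Order the monomials by degree and then lexicographically.
Those that are not the lowest term of an element of the ideal form a
topological basis of $V$. Their exponents are the complement of a monomial
ideal. Let $l$ bound the exponents in a finite set of generators of that
monomial ideal, and divide each factor of $\NN^q$ into
$\{0\},\ldots,\{l-1\},[l,\infty)$. The complement is a union of some of the
resulting boxes, and each box has the form $\beta+\NN^I$.
\end{proof}

\begin{proof}[Proof of theorem \ref{structure}]
Take $N=U(q)\times G$ and $Q=G$, so that $\Abar=k[[c_1,\ldots,c_q]]$. The
$A$-module
\[
M=E\wedge Y_{hH}=M(U(q)_+\wedge_HY)
\]
is tame by lemma \ref{tame}. The ideals $(c_j,\ldots,c_q)$ are $G$-stable,
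being the kernels of restriction to $BU(j-1)$. So $\bar P_j$ is a unit times
$c_j^{|G|}$ modulo $(c_{j+1},\ldots,c_q)$, and lemma \ref{fg} applies to
$P_1,\ldots,P_q$.

By the previous proof, $M\in\Add X$ for some test object $X$. Each summand
$e_i(h(M)/J)$ of $h(M)/J$ is finitely generated over
$k_i[[P_1,\ldots,P_q]]$. Apply lemma \ref{cones} to each of them, and lift the
resulting elements $v$ to maps $f_v:M\ra X_{i(v)}$. The maps $f_vP^\alpha$,
for $\alpha\in\NN^{I(v)}$, form a null family. Lemma \ref{null} assembles
them into
\[
f:M\lra B=\bigvee_{v,\alpha}X_{i(v)}.
\]
By construction, $f^*:h(B)\ra h(M)$ is an isomorphism modulo $J$, so it is
onto. By \eqref{hb}, $h(M)$ is a projective profinite $\Lambda$-module, so
$f^*$ splits. Its kernel then vanishes modulo $J$, and is zero. Since $X$ is
a test object, it follows that
\[
Df:\prod_{v,\alpha}DX_{i(v)}\lra DM=F(Y_{hH},E)
\]
is an equivalence in $\CC_G$. On the factor $(v,\alpha)$ it is
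$P^\alpha Df_v$. Take homotopy fixed points, and let $F_I$ be the wedge of
the $(DX_{i(v)})^{hG}$ with $I(v)=I$.
\end{proof}

\begin{remark}[{\bf $G$ must be finite}]
\label{sharp}
Let $G\subset\GG$ be any closed subgroup and let $R=E^{hG}$ be as in
\cite{DH}. Suppose that $R\wedge\cp_+$ is a wedge of copies of finitely many
dualizable $R$-modules $F_i$. Each element of $G$ acts on $E$ as an
$R$-algebra map. Extending scalars, we see that $\pi_0(E\wedge\cp_+)/\mm$ is
a $G$-equivariant sum of copies of the finite groups
$\pi_0(E\wedge_RF_i)/\mm$. A subgroup of finite index therefore acts trivially
on it. But $\GG$ acts faithfully on $\OO(\Gamma)^\vee$, so $G$ is finite.
Thus theorem \ref{main} characterizes the finite subgroups among the closed
subgroups of $\GG$.
\end{remark}

\section{Computing the summands for $BU(q)$}
\label{dobu}

In this section $Q=G$ is a finite $p$-subgroup of $\Aut(\Gamma)$. The first
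lemma is due to Bhattacharya and Chatham, \cite{BC}, when $G=C_p$.

\begin{lemma}
\label{cplemma}
In $\CC_G$ we have $E\wedge\cp_+\simeq C\vee\bigvee_{i\ge1}\Ind E$ with $C$
finite.
\end{lemma}

\begin{proof}
Take $N=U(1)\times G$, so that $\Abar=k[[z]]$. The zero ideal has trivial
inertia group. Lemma \ref{transfer} gives a transfer $a$ from the trivial
group with $\bar a\ne0$, so $\Abar/\bar a$ is finite. By (N3), $a$ factors
through a wedge of copies of $\Ind E$. This object is indecomposable, because
the $k[G]$-module $k[G]$ is. Apply proposition \ref{glue}(2) with
$X=\Ind E\vee\Sigma\Ind E$. No copy of $\Sigma\Ind E$ occurs, since $K_1$
vanishes on $E\wedge\cp_+$. Infinitely many copies of $\Ind E$ occur, since
$K_0$ is infinite dimensional.
\end{proof}

\begin{proof}[Proof of theorem \ref{bu}]
Whitney sum makes $\mathcal U=\bigvee_qE\wedge BU(q)_+$ a commutative algebra
in $\CC_G$. The ring $K_0\mathcal U=\pi_0\mathcal U/\mm$ is the symmetric
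algebra on its $q=1$ part, so lemma \ref{cplemma} gives
\begin{equation}
\label{symalg}
K_0\mathcal U\cong\Sym(K_0C)\otimes k[x_{i,g}].
\end{equation}
We realize the two factors separately.

Let $e$ be the idempotent of $E\wedge\cp_+$ with image $C$. It induces an
endomorphism of the extended power
\[
(E\wedge\cp_+)^{\wedge_Ej}_{h\Sigma_j}\simeq E\wedge BN_{U(j)}T_+ .
\]
Precompose this with the transfer and follow it with the projection. We
obtain an endomorphism $e_j$ of $E\wedge BU(j)_+$ in $\CC_G$. By fact
\ref{bg}, $e_j$ is compatible with the endomorphism $e^{\wedge j}$ of
$E\wedge BT_+$. The map $E\wedge BT_+\ra E\wedge BU(j)_+$ is onto on
homotopy, so $e_j$ induces the idempotent $\Sym^j(e)$. The map from
$E\wedge BU(j)_+$ to the wedge of the telescopes of $e_j$ and $1-e_j$ is then
an isomorphism on $K_*$. Let $C_j$ be the first telescope. It is a summand
with $\pi_0C_j=\Sym^j\pi_0C$, and it is finite free over $E$.

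Next let $m$ be a monomial of degree $q-j$ in the $x_{i,g}$. The group $G_m$
permutes the variables freely, so $m=\prod_{g\in G_m}gm'$ for some monomial
$m'$. Take the norm of a lift of $m'$ to $\pi_0\mathcal U$, and project to the
summand of weight $q-j$. This gives a map $E\ra E\wedge BU(q-j)_+$ in
$\CC_{G_m}$ with reduction $m$. Multiply it by the inclusion of $C_j$ and
pass to the adjoint, to get
\[
\Ind_{G_m}^G\Res C_j\lra E\wedge BU(q)_+ .
\]
On $K_0$ this is an isomorphism onto
$\bigoplus_{g\in G/G_m}\Sym^j(K_0C)\cdot gm$. By \eqref{symalg}, the wedge of
these maps over all $j$ and all orbits $[m]$ is an equivalence. Now apply
fact \ref{galois}.
\end{proof}

\begin{remark}[{\bf Comparison with \cite{KLW}}]
Take $p=2$ and $G=\{\pm1\}$. In $k[[z]]$ put $z'=[-1](z)$ and $P=zz'$. The
invariant $z+z'$ is a unit times $[2](z)$, so it is a unit of $k[[P]]$ times
$P^{2^{n-1}}$. Hence the $P^i$ with $i<2^{n-1}$, together with all $P^iz$ and
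$P^iz'$, form a topological basis of $k[[z]]$. By lemma \ref{null} we may take
$C$ to be a wedge of $2^{n-1}$ copies of $E$. Multiplying the generators shows
that each $C_j$ is a wedge of copies of $E$ as well.

So $R\wedge BU(q)_+$ is a wedge of copies of $R$ and $E$. The copies of $R$
are indexed by the monomials of weight $q$ in $2^{n-1}$ variables of weight
one and the products $x_{i,1}x_{i,-1}$ of weight two. Passing to $MU(q)$
removes the variable given by the base point. When $n=2$, the monomials that
remain correspond to partitions with at most $\lfloor q/2\rfloor$ parts, or
equivalently to monomials in $\lfloor q/2\rfloor$ variables. This is the
pattern of the $x^7$-torsion generators in \cite[Theorems 1.2 and 1.3]{KLW}.
\end{remark}

\end{document}
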